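\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title[A direct proof of the time derivative estimate]{A direct proof of the time derivative estimate for parabolic $p$-Laplace equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee, Lian, Yun and Zhang that solutions to the degenerate parabolic $p$-Laplace equation have a locally bounded time derivative. We double the variables and add the two viscosity inequalities with slightly different weights. The equation is neither regularized nor differentiated, and the only result quoted in the proof is the Crandall--Ishii theorem on sums. The argument also covers fully nonlinear degenerate equations, with no convexity assumption.
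\end{abstract}
\maketitle

\section{Introduction}
When the strength of a diffusion vanishes with the gradient, solutions need not be smooth, and one asks how much regularity survives. The basic model is
\begin{equation}\label{eq:main}
    u_t=\Delta_pu\coloneqq\operatorname{div}(|Du|^{p-2}Du),\qquad p>2.
\end{equation}
Lee--Lian--Yun--Zhang \cite{LLYZ25} showed that its solutions are locally Lipschitz continuous in time. The purpose of this paper is to derive their theorem directly from the definition of a viscosity solution.

\subsection{Optimal regularity}
We write $Q_r=B_r\times(-r^2,0]\subset\mathbb R^n\times\mathbb R$. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{LLYZ25}}]\label{thm:main}
Let $p>2$ and let $u\in C(Q_1)$ be a viscosity solution to \eqref{eq:main} in $Q_1$. Then the weak derivative $u_t$ exists, belongs to $L^\infty_{\mathrm{loc}}(Q_1)$, and satisfies
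\[
    \|u_t\|_{L^\infty(Q_{1/2})}\le C\bigl(n,p,\|u\|_{L^\infty(Q_1)}\bigr).
\]
\end{theorem}

As observed in \cite{LLYZ25}, this turns the question of optimal spatial regularity into an elliptic one. Call $\alpha\in(0,1]$ \emph{admissible} if weak solutions to $\Delta_pv=f$ in $B_1$ are bounded in $C^{1,\alpha}(B_{1/2})$ in terms of $n$, $p$, $\alpha$ and an upper bound for $\|v\|_{L^\infty}+\|f\|_{L^\infty}$. The $C^{p'}$-conjecture, proved for $n=2$ by Ara\'ujo--Teixeira--Urbano \cite{ATU17}, predicts that $1/(p-1)$ is admissible.

\begin{corollary}[{\cite[Theorem 1.2]{LLYZ25}}]\label{cor:optimal}
If $u$ is as in Theorem~\ref{thm:main} and $\alpha$ is admissible, then
\[
    |Du(x,t)-Du(y,s)|\le C\bigl(|x-y|^\alpha+|t-s|^{\frac{\alpha}{1+\alpha}}\bigr)\quad\text{in }\overline{Q_{1/2}},
\]
with $C=C(n,p,\alpha,\|u\|_{L^\infty(Q_1)})$.
\end{corollary}

\subsection{Strategy of the proof}
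We maximize $u(x,t)-u(y,s)-\Psi$, where the penalty $\Psi$ grows like $h=L|t-s|$ in the time direction. At a positive maximum, the two test functions have nearly the same time derivative, of size $L$. If the viscosity inequalities are subtracted as usual, these derivatives cancel. Instead, we first multiply one inequality by $1\pm\varepsilon$. The gain is linear in $\varepsilon$, while the cost is quadratic.

To see this for the heat equation, suppose that $L\le\tr X$, that $L\ge\tr Y$, and that $Xv\cdot v-Yv'\cdot v'\le|v-v'|^2/h$ for all vectors $v,v'$. Taking $v=\sqrt{1+\varepsilon}\,e_k$ and $v'=e_k$ gives
\[
    \varepsilon L\le(1+\varepsilon)\tr X-\tr Y\le n\varepsilon^2/h,
\]
and the choice $\varepsilon=h$ bounds $L$. For \eqref{eq:main}, a cut-off function makes the two gradients differ by about $h$. We take $\varepsilon\approx h/(h+|Du|)$, the relative size of this difference, and the same gain then pays for the cut-off.

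\subsection{Historical background}
H\"older continuity of $Du$ for \eqref{eq:main} goes back to DiBenedetto--Friedman \cite{DF85}; a non-variational treatment is due to Imbert--Jin--Silvestre \cite{IJS19}. For the Cauchy problem, or for suitable time-independent boundary data, $u_t$ can be bounded by the scaling argument of B\'enilan--Crandall \cite{BC81}; see Hao--Li--Zhao \cite{HLZ26} for a recent instance. That argument needs information on the lateral boundary, which a local solution does not provide.

The local estimate was obtained in \cite{LLYZ25} by applying the Bernstein technique to a regularized equation. Besides the computation with the differentiated equation, that proof uses classical solvability of the regularized problem, a uniform gradient bound, a uniform modulus of continuity up to the boundary, stability, and the comparison principle. Lee--Yun \cite{LY26} developed the scheme further to reach the normalized equation. Of these ingredients we keep only a Lipschitz bound in space for $u$ itself, and we prove it from the same inequality as the bound in time.

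Several ideas used below are borrowed. The spatial estimate is the argument of Ishii--Lions \cite{IL90}, applied to \eqref{eq:main} in \cite{IJS19}. We write it as a coupling by reflection, in the spirit of Lindvall--Rogers \cite{LR86} and Porretta--Priola \cite{PP13}. Replacing a Bernstein computation by doubling of variables is the principle of Barles' weak Bernstein method \cite{Bar91}. Our unequal weights correspond to running two diffusions at different speeds, as in Kuwada \cite{Kuw15}; time changes also occur in Krylov's quasiderivatives \cite{Kry04}. Finally, the power $q$ in our penalty plays, by Legendre duality, the role of the power of $|Du|$ in the auxiliary function of \cite{LLYZ25}. What we add is the use of a gradient-dependent weight to obtain the interior estimate in time.

\subsection{Applications}
The same proof applies, for every $\gamma>0$, to
\begin{equation}\label{eq:general}
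    u_t=|Du|^{\gamma+2-p}\Delta_pu\quad(p>1)
    \qquad\text{and}\qquad
    u_t=|Du|^\gamma F(D^2u),
\end{equation}
where $F$ is uniformly elliptic. Both equations are treated in \cite[Section 4]{LLYZ25}, the second for convex or concave $F$. Since we use no smooth approximations, this restriction can be dropped; see Theorem~\ref{thm:general}. We do not discuss the boundary estimates of \cite{LLYZ25}.

\subsection{Overview}
Section~\ref{sec:prelim} fixes the notation and recalls the theorem on sums. Theorem~\ref{thm:main} and Corollary~\ref{cor:optimal} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:appl} deals with \eqref{eq:general}.

\section{Preliminaries}\label{sec:prelim}
\begin{notation}
We write $\|\cdot\|$ for the Frobenius norm and $e_1,\dots,e_n$ for the standard basis. Until Section~\ref{sec:appl}, $\gamma\coloneqq p-2>0$. We set $\sigma(0)=0$ and
\[
    \sigma(\xi)\coloneqq|\xi|^{\gamma/2}\Bigl(I+\bigl(\sqrt{p-1}-1\bigr)\frac{\xi\otimes\xi}{|\xi|^2}\Bigr)\quad\text{for }\xi\ne0.
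\]
Then $\sigma$ is continuous, and $\Delta_p\phi=\tr(\sigma(D\phi)^2D^2\phi)$ for $\phi\in C^2$.
\end{notation}

We need one elementary inequality: if $\xi,\eta\in\mathbb R^n$, $h\ge0$ and $\mu=|\xi|+|\eta|+h>0$, then
\begin{equation}\label{eq:sigma}
    \|\sigma(\xi)-\sigma(\eta)\|\le C(n,p)\,\mu^{\gamma/2}\,\frac{|\xi-\eta|+h}{\mu}.
\end{equation}
By homogeneity it suffices to check this for $\mu=1$. If $|\xi-\eta|+h\ge1/2$, it holds because $\sigma$ is bounded on the unit ball. Otherwise the segment $[\xi,\eta]$ lies in the annulus $\{1/4\le|\cdot|\le1\}$, where $\sigma$ has bounded derivatives.

\begin{definition}[Viscosity solutions]
A function $u\in C(Q_1)$ is a \emph{viscosity solution} to \eqref{eq:main} if, for every $\phi\in C^2(Q_1)$, we have $\phi_t\le\Delta_p\phi$ at the local maxima of $u-\phi$ and $\phi_t\ge\Delta_p\phi$ at its local minima.
\end{definition}

For a continuous function $u$ on an open subset of $\mathbb R^d$, let $\overline J^{2,+}u(z)$ be the set of limits of $(\nabla\phi_j(z_j),\nabla^2\phi_j(z_j))$, where $z_j\to z$, $\phi_j\in C^2$, and $u-\phi_j$ has a local maximum at $z_j$. The set $\overline J^{2,-}u(z)$ is defined in the same way with minima.

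\begin{theorem}[Theorem on sums, {\cite[Theorem 3.2]{CIL92}}]\label{thm:sums}
Let $u$ be continuous on an open subset of $\mathbb R^d$. Suppose that $u(z)-u(z')-\Psi(z,z')$ has a local maximum at a point $(z,z')$ near which $\Psi$ is $C^2$, and let $H$ be the Hessian of $\Psi$ there. Then for every $\kappa>0$ there are symmetric matrices $\mathbf X,\mathbf Y$ with
\[
    (\nabla_z\Psi,\mathbf X)\in\overline J^{2,+}u(z),\qquad
    (-\nabla_{z'}\Psi,\mathbf Y)\in\overline J^{2,-}u(z'),\qquad
    \begin{pmatrix}\mathbf X&0\\0&-\mathbf Y\end{pmatrix}\le H+\kappa H^2.
\]
\end{theorem}

\section{Parabolic \texorpdfstring{$p$}{p}-Laplace equations}\label{sec:proof}
In the three lemmas of this section, $u\in C(Q_1)$ is a bounded viscosity solution to \eqref{eq:main} and $M\coloneqq1+\|u\|_{L^\infty(Q_1)}$. The letters $c,C$ denote positive constants depending only on $n$, $p$ and $M$. The equation enters the estimates only through the following inequality.

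\begin{lemma}[Weighted doubling]\label{lem:doubling}
Suppose that $u(x,t)-u(y,s)-\Psi(x,t,y,s)$ has a local maximum, relative to $Q_1\times Q_1$, at a point $Z_0$ near which $\Psi$ is $C^2$. Let $\xi=D_x\Psi(Z_0)$ and $\eta=-D_y\Psi(Z_0)$. Given $\theta\ge0$ and an orthogonal matrix $S$, define constant matrices and directional derivatives by
\[
    P=\sqrt\theta\,\sigma(\xi),\qquad R=\sigma(\eta)S,\qquad
    \partial_k=(Pe_k)\cdot D_x+(Re_k)\cdot D_y.
\]
Then
\begin{equation}\label{eq:key}
    \theta\Psi_t+\Psi_s\le\sum_{k=1}^n\partial_k^2\Psi\quad\text{at }Z_0.
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $t,s<0$ at $Z_0$. Apply Theorem~\ref{thm:sums} with $d=n+1$, and let $X,Y$ be the spatial blocks of $\mathbf X,\mathbf Y$. Since $\sigma$ is continuous, the equation gives $\Psi_t\le\tr(\sigma(\xi)^2X)$ and $-\Psi_s\ge\tr(\sigma(\eta)^2Y)$. Hence
\[
    \theta\Psi_t+\Psi_s\le\sum_k\bigl(XPe_k\cdot Pe_k-YRe_k\cdot Re_k\bigr)\le\sum_k\partial_k^2\Psi+O(\kappa),
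\]
by the matrix inequality tested on the vectors $(Pe_k,0,Re_k,0)$. Let $\kappa\to0$.

If $t=0$ or $s=0$ at $Z_0$, add $|Z-Z_0|^4-\delta/t-\delta/s$ to $\Psi$, where $Z=(x,t,y,s)$. This produces local maxima with $t,s<0$ that tend to $Z_0$ as $\delta\downarrow0$. The terms containing $\delta$ only increase the left side of \eqref{eq:key}, so we may drop them and pass to the limit.
\end{proof}

Both Lipschitz estimates use the same localization. For $r\in\{1/2,3/4\}$, fix a smooth $\zeta\colon\mathbb R^{n+1}\to[0,1]$ with $\zeta=1$ on $Q_r$ and $\zeta=0$ on $Q_1\setminus Q_{r+1/8}$. For a parameter $L\ge1$, set
\[
    g\coloneqq L\zeta^{-2}\quad\text{on }U\coloneqq Q_1\cap\{\zeta>0\}.
\]
The sublevel sets of $g$ are compact, and
\begin{equation}\label{eq:g}
    |Dg|+|g_t|\le Cg/\zeta,\qquad\|D^2g\|\le Cg/\zeta^2.
\end{equation}
We call $(x,t)$ and $(y,s)$ \emph{close} if $|x-y|\le1/10$ and $|t-s|\le1/10$. The points of $Q_1$ that are close to a point of $U$ lie in a fixed compact subset of $Q_{r+1/4}$, on which $u$ is uniformly continuous.

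The first estimate is classical, and we include its proof to keep the paper self-contained. It uses Lemma~\ref{lem:doubling} with equal weights and a reflection.

\begin{lemma}[Lipschitz estimate in space]\label{lem:space}
There is $K=K(n,p,M)$ such that
\[
    |u(x,t)-u(y,t)|\le K|x-y|\quad\text{for all }(x,t),(y,t)\in Q_{3/4}.
\]
\end{lemma}

\begin{proof}
Take $r=3/4$ and $L\ge10e^{2M}$. We assume that the estimate fails with $K=L$ and show that $L\le C$. On $U\times Q_1$ consider $\Phi=u(x,t)-u(y,s)-\Psi$, where
\[
    \Psi=\log(1+h)+N(t-s)^2,\qquad h=g(x,t)|x-y|.
\]
By assumption, $\Phi$ takes a value $m>0$ that does not depend on $N$. On $\{\Phi\ge m\}$ we have $h\le e^{2M}$, $N(t-s)^2\le2M$ and $u(x,t)-u(y,s)\ge m$. For large $N$ the two points are therefore close, and uniform continuity bounds $|x-y|$ away from zero, so that $g$ is bounded. Thus $\{\Phi\ge m\}$ is compact, and $\Phi$ attains its maximum at a point with $x\ne y$.

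At this point put $\nu=(x-y)/|x-y|$ and $b=1/(1+h)\in[c,1]$. By \eqref{eq:g},
\[
    |Dg|+|g_t|+\|D^2g\|\le Cg^2/L,\qquad \eta=bg\nu,\qquad|\xi-\eta|=b|x-y||Dg|\le Cgh/L.
\]
In particular, $|\xi|+|\eta|$ is comparable to $g$. Choose $\theta=1$ and $S=I-2\nu\otimes\nu$. Then $\|P\|\le Cg^{\gamma/2}$ and
\begin{equation}\label{eq:reflection}
    d_k\coloneqq\partial_k(x-y)=(P-R)e_k=a(\nu\cdot e_k)\nu+Ee_k,
\end{equation}
where $a=2\sqrt{p-1}\,|\eta|^{\gamma/2}$ is comparable to $g^{\gamma/2}$ and $E=\sigma(\xi)-\sigma(\eta)$. The case $h=0$ of \eqref{eq:sigma} gives $\|E\|\le Cg^{\gamma/2-1}|\xi-\eta|\le Cg^{\gamma/2}h/L$. Since $|x-y|=h/g$ and $h\le C$, we get
\begin{align*}
    \partial_kh&=g\,\nu\cdot d_k+|x-y|\partial_kg=ag\,(\nu\cdot e_k)+O\bigl(g^{1+\gamma/2}/L\bigr),\\
    \partial_k^2h&=g\,\frac{|d_k|^2-(\nu\cdot d_k)^2}{|x-y|}+2(\nu\cdot d_k)\partial_kg+|x-y|\partial_k^2g\le Cg^{2+\gamma}/L;
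\end{align*}
here the numerator of the fraction is at most $\|E\|^2$. Now \eqref{eq:key} yields
\[
    -Cg/L\le b|x-y|g_t\le\sum_k\bigl(b\,\partial_k^2h-b^2(\partial_kh)^2\bigr)\le(C/L-c)\,g^{2+\gamma}.
\]
As $g\ge1$, it follows that $L\le C$.
\end{proof}

The second estimate is the main step. It uses unequal weights and no reflection.

\begin{lemma}[Lipschitz estimate in time]\label{lem:time}
We have
\[
    |u(x,t)-u(x,s)|\le C|t-s|\quad\text{for all }(x,t),(x,s)\in Q_{1/2}.
\]
\end{lemma}

\begin{proof}
Take $r=1/2$, enlarge the constant of Lemma~\ref{lem:space} so that $K\ge20M$, and set
\[
    q=2+\frac1\gamma,\qquad\varphi(w)=K\Bigl(2+\frac{|w|^q}{q}\Bigr)\ge K(1+|w|)\quad\text{for }w\in\mathbb R^n.
\]
On $(U\times Q_{3/4})\cap\{t\ne s\}$ consider $\Phi=u(x,t)-u(y,s)-\Psi$, where now
\[
    \Psi=h\,\varphi(w),\qquad h=g(x,t)|t-s|,\qquad w=\frac{x-y}{h}.
\]
If $\Phi\le0$, then taking $x=y$ gives $u(x,t)-u(x,s)\le2KL|t-s|$ in $Q_{1/2}$. So it is enough to assume that $\Phi$ takes a value $m>0$ and to show that $L\le C$.

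\smallskip
\emph{Step 1: the maximum point.} On $\{\Phi\ge m\}$ we have $K(h+|x-y|)\le\Psi\le2M$, so $h\le1/10$ and the two points are close. Lemma~\ref{lem:space} also gives $u(x,t)-u(x,s)\ge m$ there. Hence $|t-s|$ is bounded away from zero, and $g$ is bounded. Thus $\{\Phi\ge m\}$ is compact and $\Phi$ attains its maximum. From now on we work at a maximum point.

With $b\coloneqq\varphi(w)-w\cdot D\varphi(w)=K\bigl(2-(1-1/q)|w|^q\bigr)$, the two gradients are
\[
    \eta=K|w|^{q-2}w,\qquad\xi=\eta+b\,D_xh.
\]
They are gradients of functions touching the $K$-Lipschitz functions $u(\cdot,s)$ and $u(\cdot,t)$, so $|\xi|,|\eta|\le K$. Together with \eqref{eq:g}, this gives
\[
    |w|\le1,\qquad K\le b\le2K,\qquad|\xi-\eta|\le Ch/\zeta.
\]

\smallskip
\emph{Step 2: the weight.} We apply Lemma~\ref{lem:doubling} with $S=I$ and
\[
    \theta=1+\varepsilon\sgn(t-s),\qquad\text{where}\quad\varepsilon=\frac h\mu\in(0,1],\quad\mu=|\xi|+|\eta|+h\le3K.
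\]
Since $h_s=-g\sgn(t-s)$, $h_t=-h_s+|t-s|g_t$ and $h\le C\varepsilon$, the left side of \eqref{eq:key} is
\begin{equation}\label{eq:gain}
    \theta\Psi_t+\Psi_s=b\bigl(\varepsilon g+\theta|t-s|g_t\bigr)\ge\varepsilon g-\frac{Ch}{\zeta}\ge\frac{\varepsilon}{\zeta^2}(L-C).
\end{equation}
Moreover, \eqref{eq:sigma} and $|\sqrt\theta-1|\le\varepsilon$ imply
\begin{equation}\label{eq:PR}
    \|P\|\le C,\qquad\|P-R\|\le C\mu^{\gamma/2}\varepsilon/\zeta.
\end{equation}

\smallskip
\emph{Step 3: the second derivatives.} Differentiating $\Psi=h\varphi((x-y)/h)$ twice gives
\[
    \partial_k^2\Psi=\frac1h\,D^2\varphi(w)v_k\cdot v_k+b\,\partial_k^2h,\qquad v_k=(P-R)e_k-(\partial_kh)\,w.
\]
Here $\|D^2\varphi(w)\|\le C|w|^{q-2}$, while $|\partial_kh|\le Ch/\zeta$ and $|\partial_k^2h|\le Ch/\zeta^2$ by \eqref{eq:g}. Using \eqref{eq:PR} and $h=\varepsilon\mu$, we obtain
\begin{equation}\label{eq:cost}
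    \sum_k\partial_k^2\Psi\le\frac{C}{\zeta^2}\Bigl(|w|^{q-2}\,\frac{\mu^\gamma\varepsilon^2}{h}+h\Bigr)
    =\frac{C\varepsilon}{\zeta^2}\bigl(|w|^{q-2}\mu^{\gamma-1}+\mu\bigr).
\end{equation}
The last bracket is at most $C$. Indeed, $|w|^{q-1}\le|\eta|\le\mu$, so
\[
    |w|^{q-2}\mu^{\gamma-1}\le\mu^{\gamma-\frac1{q-1}},
\]
and this exponent is positive by the choice of $q$. Inserting \eqref{eq:gain} and \eqref{eq:cost} into \eqref{eq:key} and dividing by $\varepsilon/\zeta^2$, we conclude that $L\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For bounded $u$, Lemma~\ref{lem:time} shows that $u_t$ exists weakly in $Q_{1/2}$ and obeys the stated bound. In general, if $\overline{B_\rho(x_0)}\times[t_0-\rho^2,t_0]\subset Q_1$, then $\rho^{-1}u(x_0+\rho x,t_0+\rho^2t)$ is a bounded solution in $Q_1$. Applying the lemma to these functions gives $u_t\in L^\infty_{\mathrm{loc}}(Q_1)$.
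\end{proof}

The corollary is deduced as in \cite{LLYZ25}.

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
Constants may now depend on $\alpha$. By rescaling and covering, $|Du|+|u_t|\le C$ in $Q_{7/8}$. Continuous viscosity solutions to \eqref{eq:main} are weak solutions \cite{JLM01}. So for almost every $t\in(-1/2,0)$, the function $u(\cdot,t)$ solves $\Delta_pv=u_t(\cdot,t)$ weakly in $B_{7/8}$, and therefore $\|u(\cdot,t)\|_{C^{1,\alpha}(B_{3/4})}\le C$. By continuity of $u$, this bound holds for all $t\in[-1/4,0]$. Taylor's formula for $v=u(\cdot,t)-u(\cdot,s)$ now gives
\[
    |Dv|\le C\bigl(|t-s|/\rho+\rho^\alpha\bigr)\quad\text{in }\overline{B_{1/2}},\quad\text{for }0<\rho<1/4.
\]
For $t\ne s$, choose $\rho=|t-s|^{1/(1+\alpha)}/4$.
\end{proof}

\section{Applications}\label{sec:appl}
Let $\gamma>0$ be arbitrary and let $0<\lambda\le\Lambda$. We assume that $F(0)=0$ and that $F$ is uniformly elliptic: for all symmetric $X,Y$ there is a symmetric $B$ with
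\begin{equation}\label{eq:elliptic}
    F(X)-F(Y)=\tr\bigl(B(X-Y)\bigr),\qquad\lambda I\le B\le\Lambda I.
\end{equation}
Both operators in \eqref{eq:general} are continuous when given the value $0$ at $Du=0$, and viscosity solutions are defined as before.

\begin{theorem}\label{thm:general}
The conclusion of Theorem~\ref{thm:main} holds for both equations in \eqref{eq:general}. The constant depends only on $n$, $\gamma$, $\|u\|_{L^\infty(Q_1)}$, and on $p$ or $(\lambda,\Lambda)$, respectively.
\end{theorem}

\subsection{General quasilinear equations}
The first equation is $u_t=\tr(\sigma(Du)^2D^2u)$, where $\gamma$ and $p$ in the definition of $\sigma$ are now unrelated. The proof of Theorem~\ref{thm:main} used only that $\gamma>0$ and $p>1$, so it applies without change.

\subsection{Fully nonlinear equations}
For the second equation we need a substitute for Lemma~\ref{lem:doubling}.

\begin{lemma}\label{lem:fully}
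Let $u\in C(Q_1)$ be a viscosity solution to $u_t=|Du|^\gamma F(D^2u)$, and let $\Psi,\xi,\eta,\theta$ be as in Lemma~\ref{lem:doubling}. Put $a_1=\theta|\xi|^\gamma$ and $a_2=|\eta|^\gamma$. Then there are symmetric matrices $\sigma_1,\sigma_2$ with
\begin{equation}\label{eq:sigmas}
    \sqrt{\lambda a_i}\,I\le\sigma_i\le\sqrt{\Lambda a_i}\,I,\qquad\|\sigma_1-\sigma_2\|\le C(n,\lambda,\Lambda)\,|\sqrt{a_1}-\sqrt{a_2}|,
\end{equation}
such that \eqref{eq:key} holds with $P=\sigma_1$ and $R=\sigma_2S$ for every orthogonal $S$.
\end{lemma}

\begin{proof}
Let $t,s<0$, take $X,Y$ as in the proof of Lemma~\ref{lem:doubling}, and put $a_0=\min\{a_1,a_2\}$. The viscosity inequalities give
\[
    \theta\Psi_t+\Psi_s\le a_0\bigl(F(X)-F(Y)\bigr)+(a_1-a_0)F(X)-(a_2-a_0)F(Y).
\]
Applying \eqref{eq:elliptic} to the pairs $(X,Y)$, $(X,0)$ and $(Y,0)$, we write the right side as $\tr(A_1X)-\tr(A_2Y)$, where $\lambda a_iI\le A_i\le\Lambda a_iI$ and $\|A_1-A_2\|\le C|a_1-a_2|$. The matrices $\sigma_i=A_i^{1/2}$ satisfy \eqref{eq:sigmas}, because for $E=\sigma_1-\sigma_2$,
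\[
    \sqrt\lambda\,(\sqrt{a_1}+\sqrt{a_2})\|E\|^2\le\tr\bigl((\sigma_1+\sigma_2)E^2\bigr)=\tr\bigl((A_1-A_2)E\bigr)\le C|a_1-a_2|\,\|E\|.
\]
We finish as in Lemma~\ref{lem:doubling}. The matrices $\sigma_i$ depend on $\kappa$ and $\delta$, but they are bounded and independent of $S$, so both limits can be taken along subsequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} for the second equation]
In Lemma~\ref{lem:space}, choose $S=I-2f\otimes f$ with $f=\sigma_2^{-1}\nu/|\sigma_2^{-1}\nu|$. Then \eqref{eq:reflection} becomes
\[
    d_k=a(f\cdot e_k)\nu+Ee_k,\qquad a=2/|\sigma_2^{-1}\nu|,\qquad E=\sigma_1-\sigma_2.
\]
Inequality \eqref{eq:sigma} holds, with the same proof, for the scalar function $|\xi|^{\gamma/2}$ in place of $\sigma(\xi)$. By \eqref{eq:sigmas}, $a$ and $E$ therefore obey the same bounds as before, and the proof goes through with $f\cdot e_k$ in place of $\nu\cdot e_k$.

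In Lemma~\ref{lem:time}, the only properties of $P$ and $R$ used besides \eqref{eq:key} are those in \eqref{eq:PR}. They again follow from \eqref{eq:sigmas} and the scalar form of \eqref{eq:sigma}. Finally, the rescaling in the proof of Theorem~\ref{thm:main} replaces $F$ by $\rho F(\cdot/\rho)$, which satisfies the same assumptions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATU17} D.~J. Ara\'ujo, E.~V. Teixeira and J.~M. Urbano, \emph{A proof of the $C^{p'}$-regularity conjecture in the plane}, Adv. Math. \textbf{316} (2017), 541--553.

\bibitem{Bar91} G. Barles, \emph{A weak Bernstein method for fully nonlinear elliptic equations}, Differential Integral Equations \textbf{4} (1991), 241--262.

\bibitem{BC81} Ph. B\'enilan and M.~G. Crandall, \emph{Regularizing effects of homogeneous evolution equations}, in: Contributions to Analysis and Geometry, Johns Hopkins Univ. Press, 1981, 23--39.

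\bibitem{CIL92} M.~G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{DF85} E. DiBenedetto and A. Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. \textbf{357} (1985), 1--22.

\bibitem{HLZ26} X. Hao, Y. Li and Z. Zhao, \emph{Regularity for solutions to inhomogeneous degenerate parabolic $p$-Laplace equations}, arXiv:2610.01724.

\bibitem{IJS19} C. Imbert, T. Jin and L. Silvestre, \emph{H\"older gradient estimates for a class of singular or degenerate parabolic equations}, Adv. Nonlinear Anal. \textbf{8} (2019), 845--867.

\bibitem{IL90} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

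\bibitem{JLM01} P. Juutinen, P. Lindqvist and J.~J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. \textbf{33} (2001), 699--717.

\bibitem{Kry04} N.~V. Krylov, \emph{Quasiderivatives and interior smoothness of harmonic functions associated with degenerate diffusion processes}, Electron. J. Probab. \textbf{9} (2004), 615--633.

\bibitem{Kuw15} K. Kuwada, \emph{Space-time Wasserstein controls and Bakry--Ledoux type gradient estimates}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 127--161.

\bibitem{LLYZ25} S.-C. Lee, Y. Lian, H. Yun and K. Zhang, \emph{Time derivative estimates for parabolic $p$-Laplace equations and applications to optimal regularity}, arXiv:2503.04384.

\bibitem{LY26} S.-C. Lee and H. Yun, \emph{Time derivative estimates for normalized parabolic $p$-Laplace equations}, arXiv:2609.15501.

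\bibitem{LR86} T. Lindvall and L.~C.~G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. \textbf{14} (1986), 860--872.

\bibitem{PP13} A. Porretta and E. Priola, \emph{Global Lipschitz regularizing effects for linear and nonlinear parabolic equations}, J. Math. Pures Appl. \textbf{100} (2013), 633--686.

\end{thebibliography}

\end{document}
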